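\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sub-lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\RSpec}{\mathbb{R}\underline{Spec}\,}
\newcommand{\RHom}{\mathbb{R}\underline{Hom}}
\newcommand{\Iso}{\underline{Iso}}
\newcommand{\kos}{/\!\!/}
\newcommand{\fin}{\hfill $\Box$ \medskip}

\begin{document}

\title{\textbf{Dg-categories with algebraic moduli of objects}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en and Vaqui\'e proved that the $D^{-}$-stack $\M_T$ of pseudo-perfect modules over a dg-category $T$ of finite type is locally geometric and locally of finite presentation. We replace their hypothesis by necessary and sufficient conditions, valid for every small dg-category over every commutative ring $k$.

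The $D^{-}$-stack $\M_T$ is locally geometric if and only if each pseudo-perfect module over a commutative $k$-algebra is defined over a finitely presented one and has no self-extensions in very negative degrees. In particular, algebraicity forces $\M_T$ to be locally almost of finite presentation. When $T$ is smooth, only modules over algebraically closed fields have to be tested. Smoothness alone is not sufficient, as the field $k(x)$ shows. Finite type is not necessary, as the Bestvina--Brady groups show.

\vskip .5cm
\begin{center}\textbf{R\'esum\'e}\end{center}

Sur un anneau commutatif quelconque, nous caract\'erisons les petites dg-cat\'egories $T$ dont le champ de modules $\M_T$ de To\"en et Vaqui\'e est localement g\'eom\'etrique. Ce champ est alors localement presque de pr\'esentation finie. Si $T$ est lisse, le crit\`ere se v\'erifie sur les corps alg\'ebriquement clos. La lissit\'e seule ne suffit pas, et l'hypoth\`ese de type fini n'est pas n\'ecessaire.
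\end{abstract}

\tableofcontents

\section*{Introduction}

The aim of this work is to determine which dg-categories have an algebraic moduli of objects. The main theorem of To\"en and Vaqui\'e \cite[Thm. 3.6]{tv} says that dg-categories of finite type do. In their introduction they expect that this hypothesis can be weakened, and they discuss the case where only a compact generator is given. We find the exact condition, without assuming a generator and without restriction on the base ring.

\bigskip
\begin{center}\textit{The $D^{-}$-stack $\M_T$}\end{center}

Let $T$ be a small dg-category over a commutative ring $k$, and let $A$ be a simplicial commutative $k$-algebra. By an \emph{object over $A$} we mean a pseudo-perfect $T^{op}\otimes A$-dg-module, that is, a dg-module $E$ all of whose values $E(x)$ are perfect over $A$. The space of these objects is $\M_T(A)$.

Following \cite[Def. 2.17]{tv}, a $D^{-}$-stack is \emph{locally geometric} if it is a filtered union of full sub-$D^{-}$-stacks, each $n$-geometric for some $n$. The definition asks neither for openness nor for finite presentation.

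\bigskip
\begin{center}\textit{Two finiteness conditions}\end{center}

For two objects $E,F$ over $A$, let $F^{\vee}$ be the objectwise $A$-linear dual of $F$, and consider the $A$-module
$$C(E,F):=F^{\vee}\otimes_{T\otimes A}E\simeq T\otimes_{T\otimes T^{op}}(E\otimes_AF^{\vee}).$$
Its dual is $\RHom(E,F)$.

\begin{df}\label{d1}
\begin{enumerate}
\item The dg-category $T$ is \emph{weakly smooth} if $C(E,E)$ is almost perfect (i.e. pseudo-coherent) for every object $E$ over a discrete $k$-algebra.
\item An object over a discrete $k$-algebra is \emph{finitely defined} if it is the base change of an object over a finitely presented discrete $k$-algebra.
\end{enumerate}
\end{df}

If $T$ is smooth then $C(E,F)$ is perfect, so $T$ is weakly smooth.

\bigskip
\begin{center}\textit{The results}\end{center}

\begin{thm}\label{main}
For a small dg-category $T$ over a commutative ring $k$, the following conditions are equivalent.
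\begin{enumerate}
\item The $D^{-}$-stack $\M_T$ is locally geometric.
\item The truncation $t_0\M_T$ is a filtered union of geometric full substacks.
\item $T$ is weakly smooth, and every object over an algebraically closed field is finitely defined.
\item Every object $E$ over a discrete $k$-algebra is finitely defined and satisfies $Ext^i(E,E)=0$ for $i\ll0$.
\end{enumerate}
When they hold, $\M_T$ is an increasing union of open geometric sub-$D^{-}$-stacks locally almost of finite presentation, and
$$\LL_{\M_T,E}\simeq C(E,E)[-1],\qquad \mathbb{T}_{\M_T,E}\simeq\RHom(E,E)[1].$$
It is then locally of finite presentation if and only if every object $E$ over a discrete $k$-algebra also satisfies $Ext^i(E,E)=0$ for $i\gg0$.
\end{thm}

So the conclusion of \cite[Thm. 3.6]{tv} holds exactly when all objects over discrete algebras are finitely defined and have bounded self-extensions. For smooth dg-categories the criterion only involves points.

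\begin{cor}(Corollary \ref{csmooth})
Let $T$ be smooth. Then $\M_T$ is locally geometric if and only if every object over an algebraically closed field is finitely defined. In this case $\M_T$ is locally of finite presentation.
\end{cor}

The condition can fail: the smooth algebra $k(x)$ does not have a locally geometric moduli of objects (corollary \ref{ckx}). More generally, for $k$ noetherian and $B$ commutative, $\M_B$ is locally geometric if and only if $B$ is finitely generated (corollary \ref{ccomm}). In the other direction, groups of type $FP$ which are not finitely presented give dg-categories which are not of finite type and satisfy the full conclusion of \cite[Thm. 3.6]{tv} (corollary \ref{cgroup}).

The proof has three main steps.
\begin{itemize}
\item Every object is a direct factor of the central fiber of a family on the affine plane which vanishes outside the origin. Applying Hartogs' principle to an affine chart shows that algebraicity forces finite definition (\S1).
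\item A gluing argument propagates finite definition from fields to all rings (\S3.2).
\item Restriction of morphisms to a large finite subcategory of $T$ has a natural retraction. This produces smooth charts without Artin approximation (\S3.3).
\end{itemize}

\bigskip
\begin{center}\textit{Related works}\end{center}

Antieau and Gepner \cite{ag} extended \cite[Thm. 3.6]{tv} to connective ring spectra, keeping the finite type hypothesis. This is also the hypothesis in recent applications such as \cite{cl,lp}. Brav and Dyckerhoff \cite{bd} study the tangent complex of $\M_T$ for smooth $T$. For groups of type $FP_\infty$, almost finite presentation of derived representation schemes is proved by Zhu \cite{zh}.

The use of the Artin--Lurie criterion \cite{lu} is suggested in \cite{tv}. It was carried out by Pandit \cite{pa} for moduli of compact objects, and by Pridham \cite{pr} for moduli of sheaves. That criterion needs a noetherian base with good formal fibers, and takes commutation with filtered colimits as an input. Over such a base it could replace our \S3.3. To my knowledge the necessity of the conditions, the reduction to geometric points, and the statement over a general base are new.

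Several tools are borrowed. The affine objects of \S2.4 are a variant of the derived representation schemes of \cite{ck,bkr}. The gluing theorem for perfect complexes is the derived Beauville--Laszlo theorem of \cite{bh,sag}. The idea of testing commutation with filtered colimits on objects only appears, for algebraic stacks, in \cite{eg}. Replacing $E$ by $E\oplus E[1]$ to remove an obstruction in $K_0$ is Thomason's trick.

\bigskip

\textbf{Conventions:} We keep the terminology and the universes of \cite{tv,hagII}. Limits, colimits and tensor products are derived, except for fiber products of underived stacks, which are taken among underived stacks. An \emph{algebra} is a simplicial commutative $k$-algebra unless stated otherwise, and $A$-modules are dg-modules over the normalization $N(A)$. Ordinary algebras and modules are called \emph{discrete}. Fields are $k$-algebras. \emph{Geometric} means $n$-geometric for some $n$.

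Degrees are homological, with $\pi_i=H^{-i}$, and $Ext^i(C,M)=\pi_0Map(C,M[i])$. A module is \emph{$m$-connective} if $\pi_i=0$ for $i<m$, and \emph{bounded below} if this holds for some $m$. It is \emph{perfect to order $m$} if it receives a morphism from a perfect module with $(m+1)$-connective cone. It is \emph{almost perfect} if this holds for all $m$.

We use freely that a geometric underived stack is truncated. If it is locally of finite presentation over a ring, it commutes with filtered colimits of discrete algebras over that ring.

\section{An obstruction to algebraicity}

For any associative algebra $B$, the $1$-stack of representations of rank $n$ is the quotient of an affine scheme by $Gl_n$. It is therefore geometric, with no finiteness assumption. This first section shows that complexes behave differently, because a non-zero complex can deform to zero.

Under condition $(2)$ of theorem \ref{main}, any finite set of objects over discrete algebras lies in a single geometric full substack. This follows from the quasi-compactness of affine schemes.

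\begin{prop}\label{hartogs}
Assume that $t_0\M_T$ is a filtered union of geometric full substacks. For every object $E$ over an algebraically closed field $K$, the object $E\oplus E[1]^{\oplus2}\oplus E[2]$ is finitely defined.
\end{prop}

\textit{Proof:} Let $G$ be the object over $K[t_1,t_2]$ obtained by tensoring $E$ with the Koszul complex of $(t_1,t_2)$. It vanishes outside the origin, and its fiber at the origin is $E\oplus E[1]^{\oplus2}\oplus E[2]$.

Choose a geometric full substack $\mathcal{X}$ containing $G$ and the zero object over $k$. There are a smooth morphism $Z\to\mathcal{X}$ with $Z$ affine, an affine \'etale covering $\Omega\to\mathbb{A}^2_K$, and a lift $g:\Omega\to Z$ of $G$. Choose $\omega\in\Omega(K)$ above the origin.

Let $\Omega^{\circ}\subset\Omega$ be the complement of $\{t_1=t_2=0\}$. The restriction of $g$ to $\Omega^{\circ}$ factors through
$$Z_0:=Z\times_{\mathcal{X},0}Spec\,k.$$
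The stack $Z_0$ is smooth over $k$. In particular it is locally of finite presentation, whether or not $Z$ is.

Write $K=Colim\,A_\lambda$ as a filtered colimit of finitely presented discrete algebras. For large $\lambda$, the scheme $\Omega$ descends to an affine \'etale $\mathbb{A}^2_{A_\lambda}$-scheme $\Omega_\lambda$, and $\omega$ descends to $\omega_\lambda\in\Omega_\lambda(A_\lambda)$. The scheme $\Omega^{\circ}_\lambda$ is the union of two affine opens with affine intersection. Hence, after increasing $\lambda$, the morphism $\Omega^{\circ}\to Z_0$ descends to $\Omega_\lambda^{\circ}\to Z_0$.

The sequence $(t_1,t_2)$ is regular on $\Omega_\lambda$, so $\Gamma(\Omega^{\circ}_\lambda,\mathcal{O})=\Gamma(\Omega_\lambda,\mathcal{O})$. As $Z$ is affine, the composite $\Omega_\lambda^{\circ}\to Z_0\to Z$ extends to $g_\lambda:\Omega_\lambda\to Z$. The pull-back of $g_\lambda$ to $\Omega$ agrees with $g$ on $\Omega^{\circ}$, hence everywhere. Thus $g_\lambda(\omega_\lambda)$ defines an object over $A_\lambda$ whose base change to $K$ is the fiber of $G$ at the origin. \fin

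\begin{cor}\label{ckx}
Let $k$ be a field. The algebra $B=k(x)$ is smooth as a dg-category, but $\M_B$ is not locally geometric.
\end{cor}

\textit{Proof:} The ring $B\otimes B$ is a localization of $k[x,y]$, and $B$ is its quotient by the non-zero divisor $x-y$. So $B$ is smooth.

Consider an object over a finitely generated discrete $k$-algebra. The homology of its fiber at a closed point is a $k(x)$-vector space of finite dimension over $k$, hence is zero. So every finitely defined object is zero. But there is an object of rank one over the algebraic closure of $k(x)$, and proposition \ref{hartogs} applies. \fin

\section{Preliminaries}

This section collects the linear algebra and the deformation theory needed for theorem \ref{main}. The first two paragraphs are standard. The third gives the first consequences of weak smoothness, and the last constructs formally smooth morphisms from affine objects to $\M_T$.

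\subsection{Almost perfect modules}

We use the following properties (see \cite[\S2.7]{sag}).
\begin{itemize}
\item If $C$ is almost perfect, $Map(C,-)$ commutes with filtered colimits of uniformly truncated modules.
\item Being perfect to order $m$ descends along faithfully flat morphisms.
\item A bounded below $A$-module is perfect, or almost perfect, as soon as its base change to $\pi_0A$ is.
\item Almost perfect $A$-modules are the same as compatible systems of almost perfect $\tau_{\le n}A$-modules.
\end{itemize}

\begin{lem}\label{lin}
Let $A$ be discrete and let $C$ be a bounded below $A$-module.
\begin{enumerate}
\item Suppose that $Colim\,Ext^i(C,M_\lambda)\to Ext^i(C,Colim\,M_\lambda)$ is surjective for all $i\le m$ and all filtered systems of discrete modules. Then $C$ is perfect to order $m$.
\item Suppose that $C$ is perfect to order $i$. The set of primes $p$ with $\pi_i(C\otimes\kappa(p))=0$ is open, and it is quasi-compact if $C$ is almost perfect. If it is all of $Spec\,A$, then $Ext^i(C,M)=0$ for every discrete $M$.
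\end{enumerate}
\end{lem}

\textit{Proof:} $(1)$ Suppose that $C$ is $j$-connective with $j\le m$. Then $Ext^j(C,M)=Hom(\pi_jC,M)$. Writing $\pi_jC$ as the union of its finitely generated submodules shows that it is finitely generated. Choose $A^r[j]\to C$ surjective on $\pi_j$. Its cone is $(j+1)$-connective and satisfies the same hypothesis, by the four lemma. We conclude by induction.

$(2)$ Represent $C$ by a bounded below complex of free modules, of finite rank in degrees $\le i$. Suppose that $\pi_i(C\otimes\kappa(p))=0$. Then $C_i\otimes\kappa(p)$ has a basis made of boundaries and of elements with linearly independent images in $C_{i-1}\otimes\kappa(p)$. Lift the first elements to boundaries and the others arbitrarily. This shows that near $p$ the morphism
$$Coker(C_{i+1}\to C_i)\longrightarrow C_{i-1}$$
is a split injection of finite free modules, which proves openness. If this holds near every $p$, the morphism splits globally and $Ext^i(C,M)=0$. If $C_{i+1}$ also has finite rank, the open set is defined by finitely many minors. \fin

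For an algebra $S$ and an $S$-module $C$, let $\VV(C)$ be the $D^{-}$-stack $S'\mapsto Map_S(C,S')$ over $S$.

\begin{lem}\label{vect}
Let $C$ be almost perfect. Then $\VV(C)$ is geometric and strongly quasi-compact, and its truncation is locally of finite presentation over $\pi_0S$. There are a connective almost perfect module $C^+$ and a smooth morphism
$$\RSpec Sym_S(C^+)\longrightarrow\VV(C)$$
to which every point with values in an $S$-algebra lifts.
\end{lem}

\textit{Proof:} Choose a cell decomposition of $C$ with finitely many cells in each degree and none in very negative degrees. Let $C^-$ consist of the cells of negative degree, and put $C^+=C/C^-$.

The $D^{-}$-stack $\VV(C^-)$ is a finite iterated extension of stacks $K(\mathbb{G}_a,j)$ with $j\ge1$. It is geometric and strongly of finite presentation \cite[Sub-lemma 3.9]{tv}, its values are connected, and its zero section is smooth. The base change of this section along $\VV(C)\to\VV(C^-)$ is $\VV(C^+)=\RSpec Sym_S(C^+)$. In particular $\VV(C)\to\VV(C^-)$ is affine, and all the assertions follow. \fin

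\subsection{Formally smooth morphisms}

We call $Y\to Z$ \emph{formally smooth} if $Y(A')\to Y(A)\times_{Z(A)}Z(A')$ is surjective on $\pi_0$ whenever $\pi_0A'\to\pi_0A$ is surjective with nilpotent kernel. For underived stacks we only use discrete $A$ and $A'$. A representable morphism of underived stacks is smooth if and only if it is formally smooth and locally of finite presentation.

Suppose that $Z$ has an obstruction theory, i.e. that it is inf-cartesian and has a global cotangent complex \cite[\S1.4]{hagII}. Let $\RSpec S\to Z$ be a morphism. We need three facts.
\begin{itemize}
\item[(O1)] If the morphism is formally smooth, then $Ext^i(\LL_{S/Z},M)=0$ for $i\ge1$ and $M$ discrete. This is the lifting property for $S\to S\oplus M[i]$.
\item[(O2)] If $S$ is discrete, then $Spec\,S\to t_0Z$ is formally smooth if and only if $Ext^1(\LL_{S/Z},M)=0$ for all discrete $M$. Indeed, these groups contain the obstructions to lifting, and they classify the square-zero extensions of $Spec\,S$ over $Z$.
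\item[(O3)] If $t_0Z$ is geometric and $Z$ is nilcomplete, i.e. $Z(A)\simeq Lim_nZ(\tau_{\le n}A)$, then $Z$ is geometric. This is Lurie's theorem in the form \cite[Thm. C.0.9]{hagII}, which holds over any $k$.
\end{itemize}

\subsection{Weakly smooth dg-categories}

Let $\mathcal{P}(A)$ be the stable $\infty$-category of objects over $A$. The module $C(E,F)$ commutes with base change, and for every $A$-module $M$ we have
\begin{equation}\label{corep}
\RHom_A(C(E,F),M)\simeq\RHom(E,F\otimes_AM).
\end{equation}
For $A$ discrete and $t\in A$, put
$$A\kos t^n:=A\otimes_{\mathbb{Z}[t]}\mathbb{Z}[t]/t^n,\qquad A^{\wedge}:=Lim_n\,A\kos t^n.$$
These algebras are $1$-truncated.

\begin{lem}\label{formal}
Let $T$ be any dg-category.
\begin{enumerate}
\item The $D^{-}$-stack $\M_T$ is nilcomplete and inf-cartesian. For $M$ connective, the fiber of $\M_T(A\oplus M)\to\M_T(A)$ at $E$ is $Map_A(C(E,E)[-1],M)$.
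\item For $A$ discrete and $t\in A$, we have
$$\M_T(A)\simeq\M_T(A^{\wedge})\times_{\M_T(A^{\wedge}[1/t])}\M_T(A[1/t]).$$
\end{enumerate}
\end{lem}

\textit{Proof:} The functor sending $A$ to its category of perfect modules is nilcomplete and inf-cartesian, and it has the gluing property $(2)$. See \cite[\S\S2.7, 16.2, 7.4]{sag} and \cite[\S5]{bh}. These are statements about limits, so they are preserved by $Map(T^{op},-)$. Deformations of $E$ over $A\oplus M$ are classified by $Map(E,E\otimes_AM[1])$, and we apply (\ref{corep}). \fin

\begin{lem}\label{ws}
Let $T$ be weakly smooth, and let $E,F$ be objects over an algebra $A$.
\begin{enumerate}
\item On bounded below modules $M$, the functor (\ref{corep}) is corepresented by an almost perfect module $\widehat{C}(E,F)$. This module commutes with base change, and it is $C(E,F)$ if $A$ is truncated.
\item $\M_T$ has an obstruction theory, with $\LL_{\M_T,E}\simeq\widehat{C}(E,E)[-1]$.
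\item The inclusion of the stack of equivalences $\Iso(E,F)$ in $\VV(\widehat{C}(E,F))$ is a quasi-compact open immersion.
\end{enumerate}
\end{lem}

\textit{Proof:} $(1)$ If $A$ is discrete, $C(E,F)$ is a direct factor of $C(E\oplus F,E\oplus F)$. If $A$ is truncated, the finite Postnikov filtration of $A$ shows that $C(E,F)$ is bounded below, and so it is almost perfect. In general we take the almost perfect module defined by the system $C(E,F)\otimes_A\tau_{\le n}A$. It has the same morphisms as $C(E,F)$ to bounded modules, and hence to $M=Lim\,\tau_{\le n}M$. This universal property gives base change.

$(2)$ follows from $(1)$ and lemma \ref{formal}.

$(3)$ A morphism is an equivalence if and only if its cone $G$ vanishes over all residue fields, since the values of $G$ are perfect. Now $G\otimes\kappa(p)=0$ if and only if its ring of endomorphisms is zero, that is, if and only if $\pi_0(C(G,G)\otimes\kappa(p))=0$. We apply lemma \ref{lin} $(2)$. \fin

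From now on, and in theorem \ref{main}, $C(E,F)$ stands for $\widehat{C}(E,F)$ when the algebra is not truncated. By lemmas \ref{vect} and \ref{ws}, the fiber product of two affine schemes over $t_0\M_T$ is geometric, strongly quasi-compact, and locally of finite presentation over their product.

\begin{lem}\label{fd}
Let $T$ be weakly smooth, and let $A=Colim\,A_\lambda$ be a filtered colimit of $n$-truncated algebras.
\begin{enumerate}
\item The functor $Colim\,\mathcal{P}(A_\lambda)\to\mathcal{P}(A)$ is fully faithful.
\item If $n=0$, an object over $A_\lambda$ which becomes finitely defined over $A$ becomes so over some $A_\mu$.
\item Over a discrete algebra, finitely defined objects are stable under shifts, cones and direct factors.
\end{enumerate}
\end{lem}

\textit{Proof:} $(1)$ follows from (\ref{corep}) and lemma \ref{ws} $(1)$. For $(2)$, a morphism from a finitely presented algebra to $A$ factors through some $A_\mu$, and equivalences descend by $(1)$. For $(3)$, write the algebra as a filtered colimit of finitely presented ones. Morphisms and idempotents up to homotopy descend by $(1)$, and idempotents split in the homotopy category of $\mathcal{P}(A_\lambda)$. \fin

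\subsection{Strict models}

Replacing $T$ by a quasi-equivalent dg-category, we assume that $T^{op}$ is semi-free. As a graded category it is then free on a well ordered set of arrows $c$, and the differential $\delta c$ only involves earlier arrows. In particular $T^{op}$ is cofibrant for the model structure of \cite{tab}.

The dg-category $T$ is the filtered union of its sub-dg-categories $T_\alpha$ generated by finitely many objects and finitely many of these arrows. The diagonal bimodule of $T_\alpha$ has a cell decomposition with one cell for each object and each generating arrow. So $T_\alpha$ is smooth.

Let $\partial$ be the differential of $N(A)$. Let $Tw(A)$ be the dg-category of pairs $(V,d)$, where $V$ is a finite graded set and $d$ is a matrix such that $\partial+d$ is a differential on the free graded $N(A)$-module with basis $V$. It is strictly functorial in $A$. Since $N(A)$ is connective, these modules are finite cell modules, and $Tw(A)$ is a full subcategory of the dg-category of perfect modules.

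Fix a finite graded set $V_x$ for each object $x$ of $T$. A \emph{strict model over $A$} is a dg-functor $T^{op}\to Tw(A)$ sending each $x$ to a pair of the form $(V_x,d_x)$.

\begin{lem}\label{rep}
The functor of strict models is corepresented by a cofibrant simplicial algebra $R$. If $R_\alpha$ is the corresponding algebra for $T_\alpha$, then $R=Colim\,R_\alpha$, and each $\pi_0R_\alpha$ is finitely presented.
\end{lem}

\textit{Proof:} A strict model consists of matrices $d_x$ and $c$, whose entries are elements of $N(A)$ of prescribed degrees, such that
$$(\partial+d_x)^2=0,\qquad[\partial+d,c]=\delta c.$$
Entries of negative degree vanish. These equations contain exactly one scalar equation $\partial a=f_a$ for each entry $a$ of positive degree.

Order the matrices by putting the $d_x$ first and then the arrows in their order. Order the entries of each matrix by increasing degree. Then $f_a$ only involves earlier entries. It is a cycle when the earlier equations hold: the matrix $\Theta$ measuring the failure of the current matrix equation satisfies $[\partial+d,\Theta]=0$, so its non-zero entries of lowest degree are cycles.

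Thus $R$ is obtained from $k$ by successively and freely adjoining normalized chains with prescribed boundaries. Each step is a cofibration, and there are finitely many steps for $T_\alpha$. \fin

Put $U=\RSpec R$ and $U_\alpha=\RSpec R_\alpha$. The universal strict models $F$ and $F_\alpha$ define compatible morphisms $U\to\M_T$ and $U_\alpha\to\M_{T_\alpha}$.

\begin{prop}\label{strict}
\begin{enumerate}
\item An object $E$ over $A$ lifts to $U(A)$ if each $E(x)$ is equivalent to a module of the form $(V_x,d_x)$.
\item The morphism $U\to\M_T$ is formally smooth.
\end{enumerate}
\end{prop}

\textit{Proof:} The space $Map(T^{op},Tw(A))$ is the union of the components of $\M_T(A)$ whose values lie in the essential image of $Tw(A)$ (see \cite{to}). As $T^{op}$ is cofibrant, it has models whose vertices are the dg-functors.

$(1)$ Let $O$ be the free dg-category on the set of objects of $T$. The inclusion $O\to T^{op}$ is a cofibration, so $Map(T^{op},Tw(A))\to Map(O,Tw(A))$ is a Kan fibration. Lifting a path gives a strict model of $E$.

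$(2)$ Let $\pi_0A'\to\pi_0A$ be surjective with nilpotent kernel. Represent $A'\to A$ by a fibration, so that $N(A')\to N(A)$ is surjective. Let $P'$ be a cofibrant perfect $A'$-module, let $P$ be its base change, and let $q:Q=(V,d)\to P$ be a quasi-isomorphism. We claim that $d$ and $q$ lift to a quasi-isomorphism $(V,d')\to P'$.

Suppose that the lift $Q'_{<i}\to P'$ is constructed on the generators of degree $<i$. Let $H'$ be its cone and $H$ the base change of $H'$. Then $H\simeq Q/Q_{<i}$ is $i$-connective. By Nakayama's lemma so is $H'$, and $\pi_iH'\to\pi_iH$ is surjective. Since $H'\to H$ is degreewise surjective, every $i$-cycle of $H$ lifts to a cycle of $H'$. A generator $v$ of degree $i$ defines an $i$-cycle $(\pm dv,q(v))$ of $H$, and a lift of this cycle defines $d'v$ and $q'(v)$. At the end the cone is acyclic, again by Nakayama's lemma. This proves the claim.

The functor $Tw(A')\to Tw(A)$ is surjective on complexes of morphisms, so the claim shows that it is a fibration of dg-categories. Therefore
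$$Map(T^{op},Tw(A'))\longrightarrow Map(T^{op},Tw(A))$$
is a Kan fibration. As $R$ is cofibrant, a point of $U(A)\times_{\M_T(A)}\M_T(A')$ is represented by a strict model over $A$, an object $E'$ over $A'$, and a path between their images. By the claim the values of $E'$ lie in the essential image of $Tw(A')$. Lifting the path gives the required strict model over $A'$. \fin

\section{Geometricity of the moduli of objects}

This section contains the proof of theorem \ref{main}. We write $X:=\M_T$. The implication $(1)\Rightarrow(2)$ is obtained by truncation. The first paragraph shows that each of $(2)$ and $(4)$ implies $(3)$. The second proves $(3)\Rightarrow(4)$, and the third deduces $(1)$ from $(3)$ and $(4)$ together. Consequences and examples come last.

\subsection{Necessary conditions}

\begin{prop}\label{nec}
Each of the conditions $(2)$ and $(4)$ of theorem \ref{main} implies $(3)$.
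\end{prop}

\textit{Proof:} It is enough to prove that $T$ is weakly smooth. Indeed, the other half of $(3)$ is contained in $(4)$, and under $(2)$ it then follows from proposition \ref{hartogs} and lemma \ref{fd} $(3)$.

Let $E$ be an object over a discrete algebra $A$, and put $C=C(E,E)$. Under either hypothesis, every object over a discrete algebra has $Ext^i=0$ for $i\ll0$. Under $(2)$ this holds because geometric stacks are truncated. Apply it to the base change of $E$ to $A\oplus I$, where $I$ is an injective cogenerator of discrete $A$-modules. We get
$$Hom(\pi_iC,I)=Ext^i(C,I)=0\qquad\text{for } i\ll0.$$
So $C$ is $(-n)$-connective for some $n$.

\emph{Assume $(4)$.} Let $M=Colim\,M_\lambda$ be a filtered colimit of discrete modules, and let $G$ be an object over $A$. A class in $Ext^1(G,G\otimes M)$ is an object $G'$ over $A\oplus M$ with an identification of its reduction with $G$. As $G'$ is finitely defined, it comes from an object over some $A\oplus M_\lambda$, whose reduction is then also identified with $G$. So the class comes from $Ext^1(G,G\otimes M_\lambda)$.

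For $G=E\oplus E[i-1]$, the functor $Ext^i(C,-)$ is a direct factor of $Ext^1(G,G\otimes-)$. Lemma \ref{lin} $(1)$ now shows that $C$ is almost perfect.

\emph{Assume $(2)$.} Fix $m$. Let $G$ be a finite sum of shifts of $E$ such that $Ext^i(C,-)$ is a direct factor of $Ext^{-1}(G,G\otimes-)$ for $-n\le i\le m$. Let $\mathcal{X}$ be a geometric full substack containing $G$. After a faithfully flat \'etale extension of $A$, the object $G$ lifts to an affine scheme $Z$ smooth over $\mathcal{X}$.

The stack $Z_G=Z\times_{\mathcal{X}}Spec\,A$ is smooth over $A$, and the lift is a section of it. For a discrete $A$-algebra $A'$ the space $Z(A')$ is a set, so
$$\pi_1Z_G(A')\simeq\pi_2(X(A'),G_{A'})\simeq Ext^{-1}(G,G\otimes_AA').$$
The left hand side commutes with filtered colimits in $A'$. Taking $A'=A\oplus M$ and applying lemma \ref{lin} $(1)$ shows that $C$ is perfect to order $m$ after the \'etale extension. By descent it is so over the original algebra, and $m$ was arbitrary. \fin

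\subsection{From fields to rings}

\begin{prop}\label{glue}
Let $T$ be weakly smooth. Let $E$ be an object over a discrete algebra $A$, and let $t\in A$. If the base changes of $E$ to $A/tA$ and to $A[1/t]$ are finitely defined, then so is $E$.
\end{prop}

\textit{Proof:} Write $A=Colim\,A_\lambda$ as a filtered colimit of finitely presented discrete $k[t]$-algebras. Put $\bar A_\lambda=A_\lambda/tA_\lambda$ and $\bar A=A/tA$. We pass freely to cofinal sets of indices, and we always call the first index $0$.

The two base changes of $E$ come from objects $\bar E$ over $\bar A_0$ and $E^{\circ}$ over $A_0[1/t]$. We will extend $\bar E$ to the completion $A_\lambda^{\wedge}$ for one fixed $\lambda$, and glue the result to $E^{\circ}$. For this, all the obstructions have to vanish at the same index.

By lemma \ref{fd} $(3)$ we may replace $E$ by $E\oplus E[1]$, and likewise $\bar E$ and $E^{\circ}$. Each $\bar E(x)$ then has class zero in $K_0(\bar A_0)$, so it is equivalent to a bounded complex of finite free modules. By proposition \ref{strict} there are a formally smooth morphism $U=\RSpec R\to X$, with universal object $F$, and a morphism $s:R\to\bar A_0$ classifying $\bar E$.

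Put $S_\lambda=R\otimes_kA_\lambda$ and $S=R\otimes_kA$. The $D^{-}$-stack
$$U\times_XSpec\,A=\Iso(F_S,E_S)$$
has an $\bar A$-point given by $s$. By lemmas \ref{vect} and \ref{ws}, this point lifts to a morphism $Sym_S(C^+)\to\bar A$, where $C=C(F_S,E_S)$. The morphism is surjective on $\pi_0$. The closed subset which it defines lies in the open locus of equivalences, hence in a principal open subset of that locus. We obtain an algebra $D=Sym_S(C^+)[1/f]$, smooth over $U\times_XSpec\,A$, together with
$$\sigma:D\longrightarrow\bar A,\qquad\iota:F_D\simeq E_D.$$
By (O1) and smoothness, $Ext^i(\LL_{D/A},M)=0$ for $i\ge1$ and $M$ discrete.

Choose a connective perfect module $P\to C^+$ with $4$-connective cone, and put $D'=Sym_S(P)[1/f]$. Then $\tau_{\le1}D'\simeq\tau_{\le1}D$, and $\LL_{D/D'}$ is $4$-connective. Therefore
\begin{equation}\label{van}
Ext^i(\LL_{D'/A},M)=0\qquad\text{for } i=1,2\text{ and } M\text{ discrete}.
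\end{equation}
The $S$-algebra $D'$ is homotopically finitely presented. It descends to a homotopically finitely presented $S_0$-algebra $D_0$, and $\sigma$ descends to a morphism of $S_0$-algebras $\sigma_0:D_0\to\bar A_0$. Put
$$D_\lambda=D_0\otimes_{A_0}A_\lambda,\qquad L=\LL_{D_0/A_0}\otimes_{D_0}\bar A_0.$$

\begin{sublem}\label{unif}
For $\lambda$ large, $Ext^1(L,M)=Ext^2(L,M)=0$ for all discrete $\bar A_\lambda$-modules $M$.
\end{sublem}

\textit{Proof of sub-lemma \ref{unif}:} The module $L$ need not be almost perfect, so we first replace it by one which is. All cotangent complexes in this proof are pulled back to $\bar A_0$. There are exact triangles
$$Q\longrightarrow\LL_R\longrightarrow L,\qquad\LL_X\longrightarrow\LL_R\longrightarrow H,$$
where $Q=\LL_{D_0/S_0}[-1]$ is perfect, $\LL_X$ is almost perfect, and $H=\LL_{U/X}$.

The module $H$ is bounded below. By (O1) it is represented by a bounded complex of projective modules in degrees $\le0$. Adding contractible complexes, we may take these modules to be free. Since $Q$ is perfect, $Q\to H$ factors through a subcomplex $H'$ spanned by finitely many basis elements. Hence $\LL_R\to H/H'$ factors through $L$. Let $L'$ be the fiber of $L\to H/H'$.

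The module $L'$ is built from $\LL_X$, $H'$ and $Q[1]$ by extensions, so it is almost perfect. The complex $H/H'$ consists of free modules in degrees $\le0$, so
$$Ext^i(L,M)\simeq Ext^i(L',M)\qquad\text{for } i\ge1\text{ and } M\text{ discrete}.$$

Consider the set of primes of $\bar A_0$ where $\pi_1(L'\otimes\kappa(p))=\pi_2(L'\otimes\kappa(p))=0$. It is open by lemma \ref{lin} $(2)$, and it contains the image of $Spec\,\bar A$ by (\ref{van}). An ideal defining its complement generates the unit ideal of $\bar A$, hence of $\bar A_\lambda$ for large $\lambda$. We conclude by applying lemma \ref{lin} $(2)$ to $L'\otimes\bar A_\lambda$. \fin

We return to the proposition. Over $\tau_{\le1}D[1/t]=Colim\,\tau_{\le1}D_\lambda[1/t]$, the equivalence $\iota$ identifies the pull-backs of $F$ and $E^{\circ}$. By lemma \ref{fd} $(1)$, this identification descends to an equivalence
$$\iota_\lambda:F\simeq E^{\circ}\qquad\text{over }\tau_{\le1}D_\lambda[1/t].$$
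Fix $\lambda$ large enough for this and for the sub-lemma. Consider the tower of $A_\lambda$-algebras
$$\cdots\longrightarrow A_\lambda\kos t^2\longrightarrow A_\lambda\kos t\longrightarrow\bar A_\lambda.$$
Each step is a square-zero extension by a module $J$ whose homotopy groups are $\bar A_\lambda$-modules placed in degrees $0$ and $1$. The obstruction to lifting a morphism from $D_\lambda$ along this step lies in $Ext^1(\LL_{D_\lambda/A_\lambda},J)$. For lifts of $\sigma_0$ this group is zero, because $Ext^1(L,\pi_0J)$ and $Ext^2(L,\pi_1J)$ vanish. We obtain a morphism of $A_\lambda$-algebras
$$\widehat\sigma:D_\lambda\longrightarrow A_\lambda^{\wedge},$$
which factors through $\tau_{\le1}D_\lambda$. By lemma \ref{formal} $(2)$, the triple $(\widehat\sigma^*F,\,E^{\circ},\,\widehat\sigma^*\iota_\lambda)$ defines an object $E_\lambda$ over $A_\lambda$.

It remains to compare $E_\lambda\otimes A$ with $E$. The morphism $\widehat\sigma$ induces a morphism of $A$-algebras $D'=D_\lambda\otimes_{A_\lambda}A\to A^{\wedge}$, which factors through $\tau_{\le1}D'\simeq\tau_{\le1}D$. Pulling back $\iota$ gives an equivalence $E_\lambda\otimes A^{\wedge}\simeq E\otimes A^{\wedge}$. By the choice of $\iota_\lambda$, it agrees over $A^{\wedge}[1/t]$ with the given equivalence $E^{\circ}\otimes A[1/t]\simeq E\otimes A[1/t]$. Lemma \ref{formal} $(2)$, now for $A$, shows that $E_\lambda\otimes A\simeq E$. \fin

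\begin{cor}\label{all}
Condition $(3)$ of theorem \ref{main} implies $(4)$.
\end{cor}

\textit{Proof:} The vanishing of $Ext^i(E,E)$ for $i\ll0$ follows from (\ref{corep}), as $C(E,E)$ is bounded below.

Let $E$ be an object over a field $K$. By lemma \ref{fd} $(2)$ it becomes finitely defined over a finite extension $K'$, say of degree $r$. Write $K=Colim\,A_\lambda$ with $A_\lambda$ finitely presented. For large $\lambda$, the algebra $K'$ descends to a finite free $A_\lambda$-algebra $A'_\lambda$, and $E_{K'}$ descends to $A'_\lambda$. Restricting scalars to $A_\lambda$ shows that $E^{\oplus r}$ is finitely defined. Hence so is $E$.

Now suppose that an object $E$ over a discrete algebra $A$ is not finitely defined. By lemma \ref{fd} $(2)$ and Zorn's lemma, there is an ideal $I$ maximal among those for which $E_{A/I}$ is not finitely defined. Replace $A$ by $A/I$. Then $A\ne0$, and $E_{A/tA}$ is finitely defined for every $t\ne0$.

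By proposition \ref{glue}, we reach a contradiction if we find $t\ne0$ with $E_{A[1/t]}$ finitely defined. If $A$ is not reduced, a non-zero nilpotent element will do. If $A$ is reduced, let $p$ be a minimal prime. Then $Colim_{t\notin p}A[1/t]$ is a field, and lemma \ref{fd} $(2)$ provides $t$. \fin

\subsection{Construction of an atlas}

In this paragraph we assume conditions $(3)$ and $(4)$ of theorem \ref{main}. Until the end of the proof of proposition \ref{chart}, stacks are underived and test algebras are discrete.

\begin{prop}\label{chart}
Let $E_0$ be an object over an algebraically closed field $K$. There are a finitely presented discrete algebra $S$ and a formally smooth morphism $Spec\,S\to t_0X$ to which $E_0$ lifts.
\end{prop}

\textit{Proof:} Let $V_x$ be a homogeneous basis of $\pi_*E_0(x)$, and use the notation of \S2.4. By proposition \ref{strict}, $E_0$ lifts to a point $u\in U(K)$. Let $Y\subset t_0X$ be the full substack of objects which lift to $U$ locally for the \'etale topology. The inclusion $Y\to t_0X$ is formally smooth, because $U\to X$ is and because \'etale coverings lift along nilpotent extensions.

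\begin{lem}\label{retr}
There is an index $\beta$ such that the restriction
$$Map_T(E_1,E_2)\longrightarrow Map_{T_\beta}(E_1,E_2)$$
has a retraction $\rho$, natural in $A$ and in $(E_1,E_2)\in(Y\times Y)(A)$.
\end{lem}

\textit{Proof of lemma \ref{retr}:} Put $C=C(E_1,E_2)$, and let $C_\beta$ be the same module for the restrictions to $T_\beta$. The bar construction shows that $C=Colim\,C_\beta$. On affine schemes over $Y\times Y$, consider
$$G_\beta(A)=Map_A(C,\tau_{\le0}C_\beta),\qquad G(A)=Map_A(C,\tau_{\le0}C).$$
These are \'etale sheaves, since truncation commutes with flat base change. The module $C$ is bounded below on the affine scheme $t_0U\times t_0U$, which covers $Y\times Y$. So there is an $n$ such that all these sheaves are $n$-truncated. As $C$ is almost perfect, $Colim\,G_\beta(A)\simeq G(A)$.

Consider the stacks $Z$ over $Y\times Y$ for which $Colim\,\Gamma(Z,G_\beta)\to\Gamma(Z,G)$ is an equivalence. Affine schemes have this property. If all terms of the nerve of a covering of $Z$ have it, then so does $Z$, because totalization of $n$-truncated spaces commutes with filtered colimits. By induction on the level of geometricity, all strongly quasi-compact geometric stacks have it.

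The terms of the nerve of $t_0U\times t_0U\to Y\times Y$ are such stacks, by lemmas \ref{vect} and \ref{ws}. Hence $Y\times Y$ has the property, and the canonical section of $G$ lifts to a section $C\to\tau_{\le0}C_\beta$ of some $G_\beta$. As $A$ is discrete, it induces the required retraction
$$Map_A(C_\beta,A)\simeq Map_A(\tau_{\le0}C_\beta,A)\longrightarrow Map_A(C,A).$$
\fin

Fix $\beta$ and $\rho$. The object $F$ over $\pi_0R=Colim\,\pi_0R_\alpha$ is finitely defined. So there are $\alpha\ge\beta$, an object $E'$ over $\pi_0R_\alpha$, and an equivalence of $T^{op}$-modules $\psi:E'\simeq F$ over $\pi_0R$. By lemma \ref{fd} $(1)$ for $T_\beta$, after increasing $\alpha$ the restriction of $\psi$ to $T_\beta$ descends to
$$\theta:E'|_{T_\beta}\simeq F_\alpha|_{T_\beta}\qquad\text{over }\pi_0R_\alpha.$$

Let $\Sigma$ be the spectrum of the local ring of $t_0U_\alpha$ at the image of $u$. Over $\Sigma$, each $E'(x)$ is represented by a minimal free complex, and this complex has basis $V_x$. By proposition \ref{strict} $(1)$, the object $E'$ defines a morphism $\Sigma\to Y$. Put
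$$W:=Y\times_{t_0\M_{T_\alpha}}\Sigma.$$
Its points are triples $(E,z,\gamma)$ with $E\in Y$, $z\in\Sigma$ and $\gamma:F_{\alpha,z}\simeq E|_{T_\alpha}$. The point $u$ gives a point $w\in W(K)$ above $E_0$. The morphism $W\to t_0X$ is formally smooth, by proposition \ref{strict} $(2)$ for $T_\alpha$.

We show that $W$ is geometric near $w$. On $W$ there is a morphism of $T^{op}$-modules
$$\varphi:=\rho(\gamma|_{T_\beta}\circ\theta_z):E'_z\longrightarrow E.$$
At $w$, the argument of $\rho$ is the restriction of $\psi_u$. So $\varphi_w\simeq\psi_u$ is an equivalence. By lemma \ref{ws} $(3)$, the locus $W^{\circ}$ where $\varphi$ is an equivalence is an open substack containing $w$.

Let $p:I\to W$ be the stack of equivalences of $T^{op}$-modules $E'_z\simeq E$. The morphism $p$ is representable and locally of finite presentation. Its level of geometricity is bounded, since $C$ is uniformly bounded below on $Y\times Y$. Eliminating $E$ identifies $I$ with the stack over $\Sigma$ of equivalences $F_\alpha\simeq E'|_{T_\alpha}$. Thus $I$ is geometric and locally of finite presentation over $\Sigma$.

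Now $\varphi$ is a section of $p$ over $W^{\circ}$. The morphism $W^{\circ}\to p^{-1}(W^{\circ})$ which it defines is a base change of the diagonal of $p$, so it is representable and locally of finite presentation. It follows that $W^{\circ}$ is geometric and locally of finite presentation over $\Sigma$.

Choose a smooth morphism $Spec\,S'\to W^{\circ}$ to which $w$ lifts. Then $Spec\,S'\to t_0X$ is formally smooth, and $S'$ is a localization of a finitely presented discrete algebra $S$. The corresponding object over $S'$ is finitely defined. After inverting one element of $S$, it therefore extends to a morphism $Spec\,S\to t_0X$.

The module $\LL_{S/X}$ is perfect to order $1$, because $\LL_{S/k}$ is so and $\LL_X$ is almost perfect. Let $q$ be the prime defined by the lift of $w$. By (O2) for $S'$ we have $\pi_1(\LL_{S/X}\otimes\kappa(q))=0$. By lemma \ref{lin} $(2)$ and (O2), the morphism $Spec\,S\to t_0X$ is formally smooth on a principal open neighborhood of $q$. \fin

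\textit{End of the proof of theorem \ref{main}:} For $n\ge0$, let $X_n\subset X$ be the full sub-$D^{-}$-stack where $C(E,E)$ is $(-n)$-connective. Connectivity of an almost perfect module is tested on residue fields. So $X_n$ is open by lemma \ref{lin} $(2)$, and $X=\bigcup_nX_n$.

The stacks of equivalences between points of $t_0X_n$ are geometric and $n$-truncated, hence $(n+1)$-geometric \cite[Lem. 2.19]{tv}. Thus the diagonal of $t_0X_n$ is $(n+1)$-representable and locally of finite presentation.

Consider the small family of all formally smooth morphisms $Spec\,S\to t_0X_n$ with $S$ discrete and finitely presented. These morphisms are representable and locally of finite presentation, hence smooth. By proposition \ref{chart} they are jointly surjective on geometric points, so they form an atlas. Hence $t_0X_n$ is geometric and locally of finite presentation. By lemmas \ref{formal} and \ref{ws} and by (O3), $X_n$ is geometric. This proves $(1)$, and the four conditions are equivalent.

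The cotangent complex was computed in lemma \ref{ws}, and the tangent complex is its dual. Let $\RSpec S\to X_n$ be any smooth morphism. Then $\pi_0S$ is finitely presented and $\LL_S$ is almost perfect, so $S$ is almost of finite presentation \cite[\S3.2]{lu}. Moreover $S$ is finitely presented if and only if $\LL_S$ is perfect \cite[Prop. 2.2.2.4]{hagII}. Therefore $X$ is locally of finite presentation if and only if $C=C(E,E)$ is perfect for every object $E$ over a discrete algebra $A$.

If $C$ is perfect then $Ext^i(E,E)=0$ for $i\gg0$. Conversely, suppose that this vanishing holds for the base change of $E$ to $A'=\prod_p\kappa(p)$, the product over all primes of $A$. We have
$$Ext^i(E_{A'},E_{A'})\simeq\prod_pHom_{\kappa(p)}(\pi_i(C\otimes\kappa(p)),\kappa(p)).$$
So there is an $i_0$ with $\pi_i(C\otimes\kappa(p))=0$ for all $p$ and all $i\ge i_0$. By lemma \ref{lin} $(2)$, the almost perfect module $C$ has finite projective dimension, and it is therefore perfect. \fin

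\subsection{Some consequences}

\begin{cor}\label{csmooth}
Let $T$ be smooth. Then $\M_T$ is locally geometric if and only if every object over an algebraically closed field is finitely defined. In this case $\M_T$ is locally of finite presentation.
\end{cor}

\textit{Proof:} The modules $C(E,E)$ are perfect, and theorem \ref{main} applies. \fin

A dg-category of finite type is smooth, and its moduli functor commutes with filtered colimits \cite[Prop. 2.14, Lem. 2.11]{tv}. So corollary \ref{csmooth} contains \cite[Thm. 3.6]{tv}.

The next statement requires no finiteness of the relations in $\pi_0B$.

\begin{cor}\label{cconn}
Let $k$ be noetherian. Let $B$ be a connective associative dg-algebra such that $\pi_0B$ is a finitely generated $k$-algebra.
\begin{enumerate}
\item $\M_B$ is locally geometric if and only if $B$ is weakly smooth.
\item This holds if $B$ is almost perfect as a $B\otimes B^{op}$-module.
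\item If $B$ is smooth, $\M_B$ is locally geometric and locally of finite presentation.
\end{enumerate}
\end{cor}

\textit{Proof:} $(1)$ Necessity is part of theorem \ref{main}. Suppose that $B$ is weakly smooth. By its Postnikov filtration, an object over a field $K$ is a finite iterated extension of shifts of representations $\pi_0B^{op}\to M_r(K)$. Each of these is defined over the subalgebra of $K$ generated by the entries of finitely many matrices. This subalgebra is finitely presented because $k$ is noetherian. By lemma \ref{fd} $(3)$, condition $(3)$ of theorem \ref{main} holds.

$(2)$ Let $P\to B$ be a morphism from a perfect bimodule with $m$-connective cone. If $E\otimes_AE^{\vee}$ is $(-r)$-connective, tensoring with it gives a morphism from a perfect $A$-module to $C(E,E)$ with $(m-r)$-connective cone. We let $m$ tend to infinity.

$(3)$ follows from $(1)$ and corollary \ref{csmooth}. \fin

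\begin{cor}\label{ccomm}
Let $k$ be noetherian and let $B$ be a discrete commutative $k$-algebra. Then $\M_B$ is locally geometric if and only if $B$ is finitely generated.
\end{cor}

\textit{Proof:} If $B$ is finitely generated, the homotopy groups of $B\otimes B$ are finitely generated over the noetherian ring $\pi_0(B\otimes B)$. So $B$ is almost perfect over $B\otimes B$, and corollary \ref{cconn} applies.

Conversely, suppose that $\M_B$ is locally geometric. The diagonal bimodule is an object over the algebra $B$. By theorem \ref{main} it comes from an object $E_0$ over a finitely presented algebra $A_0\to B$. After enlarging $A_0$, the underlying perfect complex of $E_0$ is $A_0$. The action of $B$ on it is a morphism $B\to A_0$ whose composite with $A_0\to B$ is the identity. Hence $B$ is a quotient of $A_0$. \fin

\subsection{Two families of examples}

The first family comes from group theory and lies outside the finite type case. Recall that a group $\Gamma$ is of type $FP_\infty$ (resp. $FP$) if $\mathbb{Z}$ is almost perfect (resp. perfect) over $\mathbb{Z}[\Gamma]$. Such a group is finitely generated. The $D^{-}$-stack $\M_{k[\Gamma]}$ classifies local systems of perfect complexes on $B\Gamma$.

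\begin{cor}\label{cgroup}
Let $k$ be any non-zero commutative ring. If $\Gamma$ is of type $FP_\infty$, then $\M_{k[\Gamma]}$ is locally geometric. If $\Gamma$ is of type $FP$, it is also locally of finite presentation. There are groups of type $FP$ for which the dg-category $k[\Gamma]$ is not of finite type.
\end{cor}

\textit{Proof:} For the first two assertions we may take $k=\mathbb{Z}$, by base change. The bimodule $\mathbb{Z}[\Gamma]$ is induced from the trivial module along the diagonal $\Gamma\to\Gamma\times\Gamma$. So it is almost perfect, resp. perfect, and corollary \ref{cconn} applies.

If the dg-category $k[\Gamma]$ is of finite type, then the dg-algebra $k[\Gamma]$ is homotopically finitely presented \cite[Cor. 2.12]{tv}. It is then a finitely presented associative algebra, and so $\Gamma$ is a finitely presented group. Bestvina and Brady \cite{bb} constructed groups of type $FP$ which are not finitely presented. \fin

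The second family shows that no part of conditions $(3)$ and $(4)$ of theorem \ref{main} can be dropped. Let $k$ be a field. By corollary \ref{ckx}, the algebra $k(x)$ already shows that finite definition is needed in both.

\begin{itemize}
\item Let $B$ be the free associative dg-algebra with zero differential on one generator in each cohomological degree $n\ge1$. An object over a discrete algebra is determined by a perfect complex $P$ and one class in each $Ext^n(P,P)$, $n\geq 1$. Almost all of these groups vanish, so every such object is finitely defined. However, the trivial module has $Ext_B^{1-n}(k,k)\ne0$ for all $n\ge1$. So $\M_B$ is not locally geometric.

\item Let $B$ be the algebra of locally constant $k$-valued functions on the Cantor set. For a field $K$, the finite dimensional $B\otimes K$-modules are finite sums of evaluation characters, and these are flat. Hence every object over $K$ is a finite sum of shifts of characters. It is defined over $k$, and its total $Ext$ algebra is finite dimensional. Yet $\M_B$ is not locally geometric, by corollary \ref{ccomm}. So weak smoothness is a condition on families, and it cannot be tested over fields.
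\end{itemize}

\end{document}
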